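\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\Cox{\hfill \Box}
\def\E{{\bf E}}
\def\Cp{{\rm Cap}}

\begin{document}

\title{A sharp integral test for dynamical percolation\\ on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any infinite locally finite connected graph, with percolation
function $\theta_G$ and critical value $p_c\in(0,1)$. We prove that if
$\int_{p_c}^1(\theta_G(p))^{-1}dp=\infty$, then critical dynamical percolation
on $G$ never has an infinite cluster. H\"aggstr\"om and Pemantle obtained this
for trees. More generally, the probability that the root percolates at some
time in a compact set $D$ is at most $8\pi$ times the capacity of $D$ in a
kernel given by $1/\theta_G$. Spherically symmetric trees show that no stronger
conclusion can be drawn from an upper bound on $\theta_G$. As an application,
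long-range percolation at its upper critical dimension has no exceptional times.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite locally finite connected graph with a root
$\rho\in V$. In bond percolation with parameter $p$, the edges are open with
probability $p$ and closed otherwise, independently of each other. We say that
$\rho$ percolates if its open cluster is infinite, and denote the probability
of this by $\theta_G(p)$. The critical value is
$p_c=p_c(G)=\inf\{p:\,\theta_G(p)>0\}$.

Dynamical percolation, introduced by H\"aggstr\"om, Peres and Steif \cite{HPS},
is the stationary process $(\omega_t)_{t\geq 0}$ on $\{0,1\}^E$ in which every
edge independently opens at rate $p$ and closes at rate $1-p$. We take its
paths to be right-continuous, write $\Psi_{G,p}$ for its (completed) law, and put
\[
{\cal T}=\{t\geq 0:\, \rho \mbox{ percolates in } \omega_t\}.
\]
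If $p=p_c$ and $\theta_G(p_c)=0$, then ${\cal T}$ a.s.\ has Lebesgue measure
$0$, but it need not be empty. Its elements are then called exceptional times.
Steif \cite{St} surveys the subject.

How much does the function $\theta_G$ reveal about ${\cal T}$? A first moment
argument in \cite{HPS} shows that no graph with
\begin{equation} \label{linear}
\theta_G(p)=O(p-p_c) \quad\mbox{as } p\searrow p_c
\end{equation}
has exceptional times. H\"aggstr\"om and Pemantle \cite{HP} showed that for
trees, (\ref{linear}) can be relaxed to
\begin{equation} \label{divergent}
\int_{p_c}^1\frac{dp}{\theta_G(p)}=\infty .
\end{equation}
They also showed that (\ref{divergent}) is necessary for the absence of
exceptional times on spherically symmetric trees (those in which the number of
children of a vertex depends only on its distance from $\rho$), but not on all
trees. Capacity criteria for ${\cal T}$ to meet a given set of times were found
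by Peres and Steif \cite{PS} for spherically symmetric trees, and by
Khoshnevisan \cite{Kh} for all trees. Exceptional times are known to exist for
site percolation on the triangular lattice (Schramm and Steif \cite{SS}) and
for bond percolation on ${\bf Z}^2$ (Garban, Pete and Schramm \cite{GPS}).

The proofs in \cite{HP,PS,Kh} depend on the tree structure, and to our knowledge
(\ref{linear}) has remained the best condition on $\theta_G$ that applies to
all graphs. Our first result removes the restriction to trees.

\medskip\noindent
{\bf Theorem 1.1:}
{\sl
Let $G$ be an infinite locally finite connected graph, let $p\in(0,1)$, and let
$\tau=\inf{\cal T}$. Then, under $\Psi_{G,p}$,
\begin{equation} \label{laplace}
\E[e^{-\tau}]\leq
\left(\frac{p}{1-p}\int_p^1\frac{dq}{q^2\,\theta_G(q)}\right)^{-1}.
\end{equation}
In particular, if $p_c\in(0,1)$ and {\rm (\ref{divergent})} holds, then
$\Psi_{G,p_c}$-a.s.\ there is no time at which an infinite open cluster exists.
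}

\medskip\noindent
Here $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$. The inequality
(\ref{laplace}) cannot be improved by any constant factor; see Remark 2.6.

Next we ask whether ${\cal T}$ meets a prescribed set of times. For $t\geq 0$, let
\begin{equation} \label{shift}
p^{(t)}=\frac{p}{p+(1-p)e^{-t}},
\end{equation}
which is the parameter whose odds are $e^t$ times those of $p$. Note that
$p^{(t)}-p\sim p(1-p)t$ as $t\to 0$. For a nondecreasing function $g\geq 0$
and a compact set $D\subset[0,\infty)$, define
\[
\Cp_g(D)=\left(\inf_\mu\iint\frac{\mu(ds)\,\mu(dt)}{g(|s-t|)}\right)^{-1},
\]
where $\mu$ ranges over the probability measures on $D$.

\medskip\noindent
{\bf Theorem 1.2:}
{\sl
Let $G$ be an infinite locally finite connected graph, let $p\in(0,1)$, and put
$\vartheta(t)=\theta_G(p^{(t)})$. For every compact $D\subset[0,\infty)$,
\begin{equation} \label{upper}
\Psi_{G,p}[{\cal T}\cap D\neq\emptyset]\leq 8\pi\,\Cp_\vartheta(D).
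\end{equation}
If $G$ is a spherically symmetric tree with $\theta_G(p)=0$, then also
\begin{equation} \label{lower}
\Psi_{G,p}[{\cal T}\cap D\neq\emptyset]\geq \tfrac12\,\Cp_\vartheta(D).
\end{equation}
}

\medskip\noindent
The new part is (\ref{upper}). The bound (\ref{lower}) is the second moment
estimate of \cite{PS}, rewritten in terms of $\theta_G$. Together they say that,
up to the factor $16\pi$, no graph is more likely to percolate during $D$ than a
spherically symmetric tree with the same percolation function. Such trees are
also plentiful enough to make both theorems optimal:

\medskip\noindent
{\bf Theorem 1.3:}
{\sl
Let $p\in(0,1)$, and let $g:[0,1]\to[0,1]$ be nondecreasing, with
$g(0)=g(0+)=0$ and $\int_0^1 dt/g(t)<\infty$. There is a spherically symmetric
tree $\Gamma$ with $p_c(\Gamma)=p$ and
\begin{equation} \label{profile}
\theta_\Gamma(p^{(t)})\leq g(t)\quad\mbox{for all } t\in[0,1],
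\end{equation}
such that $\Psi_{\Gamma,p}[{\cal T}\cap D\neq\emptyset]>0$ for every compact
$D\subseteq[0,1]$ with $\Cp_g(D)>0$, and in particular for $D=[0,1]$.
}

\medskip\noindent
Thus a bound of the form (\ref{profile}) rules out exceptional times on all
graphs if and only if $\int_0^1dt/g(t)=\infty$. When this integral converges,
the bound rules out exceptional times in $D$ on all graphs if and only if
$\Cp_g(D)=0$.

The gap between (\ref{linear}) and (\ref{divergent}) matters at the upper
critical dimension, where logarithmic corrections appear. To cover the models
in which such corrections have been proved, we allow infinite degrees and
edge-dependent parameters $p_e\in(0,1)$. The edge $e$ then opens at rate $p_e$
and closes at rate $1-p_e$.

\medskip\noindent
{\bf Corollary 1.4:}
{\sl
Consider a countable graph with $\Delta=\sup_v\sum_{e\ni v}p_e<\infty$, and let
$|K|$ be the number of vertices in the open cluster of $\rho$ at a fixed time. If
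\begin{equation} \label{volume}
\sum_{n=1}^\infty\frac{1}{\sqrt n\;\E[|K|\wedge n]}=\infty,
\end{equation}
then a.s.\ $\rho$ never percolates. In particular, this is the case if
${\bf P}[|K|\geq n]=O(n^{-1/2}\log n)$.
}

\medskip\noindent
In long-range percolation one takes
$p_{xy}=1-\exp(-\beta\|x-y\|^{-d-\alpha})$. Hutchcroft proved that at the
critical value of $\beta$, the probability ${\bf P}[|K|\geq n]$ is of order
$n^{-1/2}(\log n)^{1/4}$, both on ${\bf Z}^d$ with $d=3\alpha<6$ \cite{H3} and
on the hierarchical lattice with $d=3\alpha$ \cite{H2}. Hence these models have
no exceptional times at criticality. The same will follow for nearest-neighbour
percolation on ${\bf Z}^6$ if the tail $n^{-1/2}(\log n)^{2/7}$ predicted in
\cite{EGG} is confirmed.

One question remains that we have not been able to settle. By the
counterexample in \cite{HP}, the converse of the last assertion of Theorem 1.1
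is false for general graphs. It may still be true for transitive graphs, but
our methods do not give this, and they do not decide whether ${\bf Z}^3$ has
exceptional times.

\section{Proofs}

Most of the work takes place on a finite set $F$ of edges with parameters
$p_e\in(0,1)$. Let $\nu$ be the corresponding product measure on $\{0,1\}^F$,
let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\nu)$, and let
$T_r=e^{-rL}$ be the transition semigroup of the dynamics. The operator $L$ is
self-adjoint, with nonnegative eigenvalues, and the constants form its kernel.

We also use the standard monotone coupling. Let $(U_e)_{e\in F}$ be independent
and uniform on $[0,1]$. For $r\in[0,\infty]$, define $p_e^{(r)}$ as in
(\ref{shift}), and put
\[
\eta_r(e)={\bf 1}\{U_e\leq p_e^{(r)}\},\qquad
{\cal G}_r=\sigma\bigl(\max\{U_e,p_e^{(r)}\}:\,e\in F\bigr).
\]
Then $\eta_r$ is ${\cal G}_r$-measurable and $\eta_0$ has law $\nu$. As $r$
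increases, $\eta_r$ increases and ${\cal G}_r$ decreases. For a nonempty
increasing event $A\subseteq\{0,1\}^F$, write
\[
\vartheta_A(r)={\bf P}[\eta_r\in A].
\]
This is a continuous, positive and nondecreasing function, with
$\vartheta_A(\infty)=1$.

We need two known results. The first will be used only for (\ref{lower}) and
Theorem 1.3. We write $\Gamma_k$ for the set of vertices at distance $k$ from
the root of a tree $\Gamma$.

\medskip\noindent
{\bf Lemma 2.1 (Lyons \cite{Ly}):}
{\sl If $\Gamma$ is spherically symmetric and $q\in(0,1)$, then
\[
\frac{1}{R(q)}\leq\theta_\Gamma(q)\leq\frac{2}{R(q)},\quad\mbox{where}\quad
R(q)=1+(1-q)\sum_{k=1}^\infty\frac{q^{-k}}{|\Gamma_k|}.
\]
}

\medskip\noindent
The second is the factorization of noise into two one-sided steps. It was used
in this way, to deduce sharp thresholds from noise sensitivity, by Lifshitz
\cite{Li} and by Keevash, Lifshitz, Long and Minzer \cite{KLLM}. We include the
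short proof.

\medskip\noindent
{\bf Lemma 2.2:}
{\sl For all real functions $\phi,\psi$ on $\{0,1\}^F$ and all $r\in[0,\infty]$,
\begin{equation} \label{factor}
\langle\phi,T_r\psi\rangle=
\E\Bigl[\E[\phi(\eta_0)\,|\,{\cal G}_r]\;\E[\psi(\eta_0)\,|\,{\cal G}_r]\Bigr].
\end{equation}
If $\phi$ vanishes off the nonempty increasing event $A$, then
\begin{equation} \label{correlation}
\langle\phi,T_r\phi\rangle\geq\frac{\langle\phi,1\rangle^2}{\vartheta_A(r)}.
\end{equation}
}

\medskip\noindent
{\bf Proof:}
Take two copies of $\eta_0$ that are conditionally independent given
${\cal G}_r$. Different edges behave independently. An edge $e$ is open in a
given copy with probability $p_e$, and in both with probability
\[
p_e^{(r)}\bigl(p_e/p_e^{(r)}\bigr)^2=p_e\bigl(p_e+(1-p_e)e^{-r}\bigr).
\]
So the pair has the law of $(\omega_0,\omega_r)$, which is (\ref{factor}).
Since $\eta_0\leq\eta_r$, the variable $\E[\phi(\eta_0)\,|\,{\cal G}_r]$
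vanishes off $\{\eta_r\in A\}$. Now (\ref{correlation}) follows from the
Cauchy--Schwarz inequality. $\Cox$

\medskip\noindent
The next lemma is Theorem 1.1 in finite volume.

\medskip\noindent
{\bf Lemma 2.3:}
{\sl Let $A\subseteq\{0,1\}^F$ be nonempty and increasing, and let
$\tau_A=\inf\{t\geq 0:\,\omega_t\in A\}$. Then
\[
\E[e^{-\tau_A}]\leq\left(\int_0^\infty\frac{e^{-r}}{\vartheta_A(r)}\,dr\right)^{-1}.
\]
}

\medskip\noindent
{\bf Proof:}
Let $h(x)=\E[e^{-\tau_A}\,|\,\omega_0=x]$ and $\phi=(I+L)h$. Conditioning on the
first jump shows that $\phi$ vanishes off $A$. Since $h=1$ on $A$, we have
\[
m:=\E[e^{-\tau_A}]=\langle h,1\rangle=\langle\phi,1\rangle=\langle\phi,h\rangle .
\]
As $h=\int_0^\infty e^{-r}T_r\phi\,dr$, inequality (\ref{correlation}) gives
\[
m=\int_0^\infty e^{-r}\langle\phi,T_r\phi\rangle\,dr
\geq m^2\int_0^\infty\frac{e^{-r}}{\vartheta_A(r)}\,dr ,
\]
and $m>0$. $\Cox$

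\medskip\noindent
{\bf Proof of Theorem 1.1:}
Let $A_n$ be the event that an open path joins $\rho$ to a vertex at distance
$n$. It is increasing and depends on finitely many edges. Moreover
$\tau\geq\tau_{A_n}$, and $\vartheta_{A_n}(r)$ decreases to $\theta_G(p^{(r)})$
as $n\to\infty$. By Lemma 2.3 and monotone convergence,
\[
\E[e^{-\tau}]\leq\left(\int_0^\infty\frac{e^{-r}}{\theta_G(p^{(r)})}\,dr\right)^{-1}.
\]
The substitution $q=p^{(r)}$, for which $e^{-r}dr=\frac{p}{1-p}\,q^{-2}dq$,
turns this into (\ref{laplace}).

If $p=p_c$ and (\ref{divergent}) holds, it follows that $\tau=\infty$ a.s.
By Harris' inequality, moving the root a distance $\ell$ multiplies
$\theta_G(q)$ by at most $q^{-\ell}$, so (\ref{divergent}) holds for every
choice of root. A union over the countably many vertices finishes the proof.
$\Cox$

\medskip\noindent
Theorem 1.2 is harder. Lemma 2.3 involved only one function $\phi$, because the
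time axis looks the same from all of its points. A general set $D$ calls for a
different function $\phi_t$ at each time $t$, and (\ref{correlation}) has no
counterpart for $\langle\phi_s,T_r\phi_t\rangle$ with $s\neq t$. We replace it
by the following inequality of Hardy type, which bounds all these correlations
together. The weight $b_k^{-1/2}$ in its proof is modelled on the classical
proof of Hardy's inequality.

\medskip\noindent
{\bf Lemma 2.4:}
{\sl Let ${\cal F}_0\subseteq\cdots\subseteq{\cal F}_n$ be $\sigma$-fields, and
let $B_0\supseteq\cdots\supseteq B_n$ be events with $B_k\in{\cal F}_k$ and
$b_k={\bf P}[B_k]>0$, where $B_0$ is the whole space. Let $D$ be a finite set,
and let $(X_t)_{t\in D}$ be bounded nonnegative random variables that vanish off
$B_n$. Put $m_t=\E X_t$ and $X_{t,k}=\E[X_t\,|\,{\cal F}_k]$. Finally, let
$\kappa_0,\ldots,\kappa_n$ be positive semidefinite real $D\times D$ matrices
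such that $\kappa_0\geq\cdots\geq\kappa_n\geq\kappa_{n+1}:=0$ entrywise. Then
\begin{equation} \label{hardy}
\sum_{s,t\in D}\sum_{k=0}^n(\kappa_k-\kappa_{k+1})(s,t)\,\E[X_{s,k}X_{t,k}]
\geq\frac14\sum_{s,t\in D}\sum_{k=0}^n(\kappa_k-\kappa_{k+1})(s,t)\,
\frac{m_sm_t}{b_k}.
\end{equation}
}

\medskip\noindent
{\bf Proof:}
Put $a_k=b_k^{-1/2}$, $B_{n+1}=\emptyset$ and $b_{n+1}=0$. Let $Y$ equal $a_k$
on $B_k\setminus B_{k+1}$ for each $k$, and let $Y_k=\E[Y\,|\,{\cal F}_k]\geq 1$.
Then $Y_k\geq a_k$ on $B_k$, and
\begin{equation} \label{weight}
\E[Y_k;B_k]=\sum_{j=k}^n\frac{b_j-b_{j+1}}{\sqrt{b_j}}
\leq\int_0^{b_k}\frac{dx}{\sqrt x}=\frac{2}{a_k}.
\end{equation}
Define matrices $M_{-1}=0$ and
\[
M_k(s,t)=a_k\,\E\left[\frac{X_{s,k}X_{t,k}}{Y_k}\right]-\frac{m_sm_t}{4b_k},
\qquad 0\leq k\leq n.
\]
The variables $X_{t,k}$ are nonnegative and vanish off $B_k$, so the first term
of $M_k(s,t)$ is at most $\E[X_{s,k}X_{t,k}]$. Hence the left side of
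(\ref{hardy}) minus the right side is at least
\[
\sum_{k=0}^n\sum_{s,t}(\kappa_k-\kappa_{k+1})(s,t)\,M_k(s,t)
=\sum_{k=0}^n\sum_{s,t}\kappa_k(s,t)\,(M_k-M_{k-1})(s,t).
\]
The product of two positive semidefinite matrices has nonnegative trace. It
therefore suffices to show that each $M_k-M_{k-1}$ is positive semidefinite.

Fix real numbers $(c_t)_{t\in D}$, and put
\[
Z=\sum_tc_tX_t,\qquad Z_k=\E[Z\,|\,{\cal F}_k],\qquad Q_k=\E[Z_k^2/Y_k],
\]
with $a_{-1}=Q_{-1}=0$. For $k\geq1$, the conditional Cauchy--Schwarz inequality
gives $Z_{k-1}^2\leq Y_{k-1}\,\E[Z_k^2/Y_k\,|\,{\cal F}_{k-1}]$. Thus
$Q_{k-1}\leq Q_k$ for all $k\geq0$. Since $Z_k$ vanishes off $B_k$, the
Cauchy--Schwarz inequality and (\ref{weight}) give
$(\E Z)^2\leq Q_k\,\E[Y_k;B_k]\leq 2Q_k/a_k$. Using $a_k\geq a_{k-1}$, we get
\[
a_kQ_k-a_{k-1}Q_{k-1}\geq(a_k-a_{k-1})\,Q_k
\geq\frac{(a_k-a_{k-1})a_k}{2}\,(\E Z)^2
\geq\frac{a_k^2-a_{k-1}^2}{4}\,(\E Z)^2 .
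\]
This says exactly that $\sum_{s,t}c_sc_t(M_k-M_{k-1})(s,t)\geq0$. $\Cox$

\medskip\noindent
{\bf Lemma 2.5:}
{\sl Let $A\subseteq\{0,1\}^F$ be nonempty and increasing, and let
$D\subset[0,\infty)$ be finite. For $t\in D$, let $\phi_t\geq0$ be a function
that vanishes off $A$, and put $m_t=\langle\phi_t,1\rangle$. Then
\[
\sum_{s,t\in D}\frac{m_sm_t}{\vartheta_A(|s-t|)}
\leq 4\pi\sum_{s,t\in D}\langle\phi_s,T_{|s-t|}\phi_t\rangle .
\]
}

\medskip\noindent
{\bf Proof:}
For $0<r<\infty$ let
\begin{equation} \label{cauchy}
\kappa(r,x)=\frac{r^2}{r^2+x^2}
=\frac r2\int_{-\infty}^\infty e^{-r|\xi|}e^{i\xi x}\,d\xi ,
\end{equation}
and put $\kappa(\infty,x)=1$ and $\kappa(0,x)={\bf 1}\{x=0\}$. The matrix
$(\kappa(r,s-t))_{s,t\in D}$ is positive semidefinite, and its entries are
nondecreasing in $r$. Choose a partition $\infty=r_0>r_1>\cdots>r_n=0$ that
contains all the distances $|s-t|$ with $s,t\in D$. Apply Lemma 2.4 with
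\[
{\cal F}_k={\cal G}_{r_k},\qquad B_k=\{\eta_{r_k}\in A\},\qquad
X_t=\phi_t(\eta_0),\qquad \kappa_k(s,t)=\kappa(r_k,s-t).
\]

Consider first the right side of (\ref{hardy}). If $|s-t|=r_j$, then
\[
\sum_{k=0}^n\frac{(\kappa_k-\kappa_{k+1})(s,t)}{b_k}
\geq\sum_{k=j}^n\frac{(\kappa_k-\kappa_{k+1})(s,t)}{b_j}
=\frac{\kappa_j(s,t)}{b_j}\geq\frac{1}{2\vartheta_A(|s-t|)}.
\]
So the right side is at least $\frac18\sum_{s,t}m_sm_t/\vartheta_A(|s-t|)$,
whatever the partition.

For the left side, let $(\chi_i)$ be a real orthonormal eigenbasis of $L$ with
eigenvalues $\lambda_i$, and put $c_{t,i}=\langle\phi_t,\chi_i\rangle$.
By (\ref{factor}),
\[
\E[X_{s,k}X_{t,k}]=\langle\phi_s,T_{r_k}\phi_t\rangle
=\sum_ic_{s,i}c_{t,i}\,e^{-\lambda_ir_k},
\]
where the exponential is $1$ if $\lambda_i=0$. For $s\neq t$ the sum over $k$ in
(\ref{hardy}) is a Riemann--Stieltjes sum with respect to
$r\mapsto\kappa(r,s-t)$, and for $s=t$ only the term $k=n$ survives. As the
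partition is refined, the left side of (\ref{hardy}) therefore converges to
\begin{equation} \label{limit}
\sum_i\sum_{s,t}c_{s,i}c_{t,i}\,H_{\lambda_i}(s-t).
\end{equation}
Here $H_0=1$, and for $\lambda>0$, by integration by parts and (\ref{cauchy}),
\[
H_\lambda(x)=\int_0^\infty\lambda e^{-\lambda r}\kappa(r,x)\,dr
=\int_{-\infty}^\infty\frac{\lambda}{2(\lambda+|\xi|)^2}\,e^{i\xi x}\,d\xi .
\]
On the other hand,
\[
\frac\pi2\,e^{-\lambda|x|}
=\int_{-\infty}^\infty\frac{\lambda}{2(\lambda^2+\xi^2)}\,e^{i\xi x}\,d\xi .
\]
Since $\lambda^2+\xi^2\leq(\lambda+|\xi|)^2$, the function
$\frac\pi2e^{-\lambda|x|}-H_\lambda(x)$ is positive definite for $\lambda>0$.
For $\lambda=0$ it is a positive constant. Hence (\ref{limit}) is at most
\[
\frac\pi2\sum_i\sum_{s,t}c_{s,i}c_{t,i}\,e^{-\lambda_i|s-t|}
=\frac\pi2\sum_{s,t}\langle\phi_s,T_{|s-t|}\phi_t\rangle .
\]
Comparing the two sides proves the lemma. $\Cox$

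\medskip\noindent
{\bf Proof of Theorem 1.2:}
We begin with a finite set $F$ of edges and a nonempty increasing event
$A\subseteq\{0,1\}^F$, and show that
\begin{equation} \label{finite}
{\bf P}[\omega_t\in A\mbox{ for some }t\in D]\leq 8\pi\,\Cp_{\vartheta_A}(D).
\end{equation}
Suppose first that $D$ is finite and nonempty. We use a first entrance
decomposition, as in \cite{BPP}. Let $\sigma$ be the first $t\in D$ with
$\omega_t\in A$, or $\infty$ if there is none, and put
\[
\phi_t(x)={\bf P}[\sigma=t\,|\,\omega_t=x],\qquad
m_t={\bf P}[\sigma=t],\qquad m=\sum_{t\in D}m_t>0 .
\]
Each $\phi_t$ is nonnegative and vanishes off $A$. For $s\leq t$, the Markov
property and reversibility give
$T_{t-s}\phi_s(x)={\bf P}[\sigma=s\,|\,\omega_t=x]$, and so
$\sum_{s\leq t}T_{t-s}\phi_s\leq1$. Consequently
\[
\sum_{s,t}\langle\phi_s,T_{|s-t|}\phi_t\rangle
\leq 2\sum_t\Bigl\langle\phi_t,\sum_{s\leq t}T_{t-s}\phi_s\Bigr\rangle\leq 2m .
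\]
By Lemma 2.5, the probability measure $\mu(\{t\})=m_t/m$ satisfies
\[
\iint\frac{\mu(ds)\,\mu(dt)}{\vartheta_A(|s-t|)}\leq\frac{8\pi}{m},
\]
which gives (\ref{finite}).

For compact $D$, choose a countable dense set $D'\subseteq D$ that contains the
countably many points of $D$ that are isolated from the right. The process on
$\{0,1\}^F$ has right-continuous step paths, so it visits $A$ during $D$ only if
it does so during $D'$. Exhausting $D'$ by finite sets gives (\ref{finite})
for $D$.

Now suppose that $y=\Psi_{G,p}[{\cal T}\cap D\neq\emptyset]$ is positive, and let
$A_n$ be as in the proof of Theorem 1.1. The kernels $1/\vartheta_{A_n}$ are
continuous and increase to $1/\vartheta$. By (\ref{finite}) and compactness,
there are probability measures $\mu_n$ on $D$ with
\[
\iint\frac{\mu_n(ds)\,\mu_n(dt)}{\vartheta_{A_k}(|s-t|)}\leq\frac{8\pi}{y}
\quad\mbox{for all }k\leq n .
\]
A subsequential weak limit $\mu$ satisfies this inequality for every $k$.
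Monotone convergence now gives (\ref{upper}).

We turn to (\ref{lower}), following \cite{HPS,PS}. Let $G=\Gamma$ be spherically
symmetric with $\theta_\Gamma(p)=0$, and let $\mu$ be a probability measure on
$D$. Write $N_n(t)$ for the number of vertices of $\Gamma_n$ joined to $\rho$ at
time $t$, and put
\[
W_n=\frac{1}{p^n|\Gamma_n|}\int N_n(t)\,\mu(dt),
\]
so that $\E W_n=1$. If the paths from $\rho$ to $v,w\in\Gamma_n$ share $j$ edges,
then the first is open at time $s$ and the second at time $t$ with probability
$p^{2n}(p^{(|s-t|)})^{-j}$. For independent uniform $v$ and $w$ we have
${\bf P}[j\geq k]=1/|\Gamma_k|$ for $k\leq n$, and hence $\E[q^{-j}]\leq R(q)$.
Lemma 2.1 therefore gives
\[
\E W_n^2\leq\iint R(p^{(|s-t|)})\,\mu(ds)\,\mu(dt)
\leq 2\iint\frac{\mu(ds)\,\mu(dt)}{\vartheta(|s-t|)} .
\]
Since ${\bf P}[W_n>0]\geq1/\E W_n^2$, with probability at least
$\frac12\Cp_\vartheta(D)$ every $A_n$ occurs at some time in $D$.

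Replace the set of open times of each edge by its closure. On the event just
described, compactness provides a time $t\in D$ at which $\rho$ percolates in
this modified process. The modification affects only the countably many flip
times. At a flip time of an edge $e$, the other edges form an ordinary
percolation with parameter $p$. As $\theta_\Gamma(p)=0$, a.s.\ $\rho$ does not
percolate at any such time, even if $e$ is declared open. So $t\in{\cal T}$,
and (\ref{lower}) follows. $\Cox$

\medskip\noindent
{\bf Proof of Theorem 1.3:}
Constants in this proof, including those implicit in $\asymp$, may depend on $p$
and $g$. Let $f=1/g$, and put $d_0=f(1/2)$ and $d_j=f(2^{-j-1})-f(2^{-j})$ for
$j\geq1$. Then
\begin{equation} \label{dyadic}
f(t)\leq\sum_{j=0}^\infty d_j{\bf 1}\{t\leq2^{-j}\}\leq f(t/2)
\quad\mbox{for }0<t\leq1 .
\end{equation}
Integrating shows that $\sum_jd_j2^{-j}<\infty$. Since $f(0+)=\infty$,
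infinitely many $d_j$ are positive. Hence the numbers
\[
v_k=k\sum_{j:\,2^j\geq k}d_j4^{-j},\qquad k\geq1,
\]
are positive and bounded, and $v_k/k$ is nonincreasing. It follows that
$n_k=p^{-k}/v_k$ tends to infinity and is eventually nondecreasing.

Define a spherically symmetric tree $\Gamma$ by letting $|\Gamma_k|$ be the least
positive multiple of $|\Gamma_{k-1}|$ that is at least $n_k$. Then
$n_k\leq|\Gamma_k|\leq\max\{|\Gamma_{k-1}|,2n_k\}$, so that
$|\Gamma_k|\asymp n_k$. For $0<t\leq1$ we have
$e^{-t}\leq p/p^{(t)}\leq e^{-(1-p)t/2}$, and Lemma 2.1 gives
\begin{equation} \label{tree}
\frac{1}{\theta_\Gamma(p^{(t)})}
\asymp1+\sum_{j=0}^\infty d_j4^{-j}\sum_{k=1}^{2^j}k\,(p/p^{(t)})^k
\asymp1+\sum_{j=0}^\infty d_j\min\{1,(2^jt)^{-2}\}.
\end{equation}
The last expression is finite, and by (\ref{dyadic}) it is at least $f(t)$.
Thus $0<\theta_\Gamma(p^{(t)})\leq Cg(t)$ for $0<t\leq1$. This implies
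$\theta_\Gamma(p)=0$ and $p_c(\Gamma)=p$. Attach a path of length $\ell$ to the
root, and make its other end the new root. This multiplies $\theta_\Gamma(q)$ by
$q^\ell$ and preserves spherical symmetry and (\ref{tree}). For large $\ell$, the
new tree satisfies (\ref{profile}).

If $\Cp_g(D)>0$, choose a probability measure $\mu$ on $D$ with
$\iint f(|s-t|)\,\mu(ds)\mu(dt)<\infty$. It has no atoms. For $D=[0,1]$,
Lebesgue measure will do. Divide the line into consecutive intervals $I_i$ of
length $2^{-j-1}$. With constants independent of $j$,
\begin{align*}
\iint\min\{1,(2^j|s-t|)^{-2}\}\,\mu(ds)\,\mu(dt)
&\leq C\sum_{i,i'}\frac{\mu(I_i)\mu(I_{i'})}{(1+|i-i'|)^2}
\leq C'\sum_i\mu(I_i)^2\\
&\leq C'\iint{\bf 1}\{2|s-t|\leq2^{-j}\}\,\mu(ds)\,\mu(dt).
\end{align*}
Multiply by $d_j$ and sum over $j$. By (\ref{dyadic}), the resulting right side
is at most $C'\iint f(|s-t|)\,\mu(ds)\mu(dt)<\infty$. So (\ref{tree}) shows that
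$\Cp_\vartheta(D)>0$, and (\ref{lower}) completes the proof. $\Cox$

\medskip\noindent
{\bf Proof of Corollary 1.4:}
We first bound the near-critical probabilities by a relative entropy argument.
This step is known: see Dewan and Muirhead \cite{DM} and Hutchcroft \cite{H1},
and the earlier inequality of Newman \cite{N}.

For a finite set $F$ of edges, let $A_{n,F}$ be the event that open edges of $F$
join $\rho$ to at least $n$ vertices, counting $\rho$ itself. To decide this
event, reveal one at a time the edges of $F$ that touch the part of the cluster
found so far. Stop when $n$ vertices have been found or no such edge remains.
The revealed edges satisfy $\sum p_e\leq\Delta(|K|\wedge n)$.

For $0<r\leq1$, the relative entropy of Bernoulli$(p_e)$ with respect to
Bernoulli$(p_e^{(r)})$ is
\[
\log(1-p_e+p_ee^r)-p_er\leq p_e(e^r-1-r)\leq p_er^2 .
\]
By the chain rule, the law of the exploration in $\eta_0$ has relative entropy
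at most $\Delta r^2\,\E[|K|\wedge n]$ with respect to its law in $\eta_r$.
Relative entropy dominates the squared Hellinger distance
$\sum(\sqrt P-\sqrt Q)^2$, so
\[
\vartheta_{A_{n,F}}(r)\leq2\,{\bf P}[|K|\geq n]+2\Delta r^2\,\E[|K|\wedge n].
\]
Take $n=n(r)=\lceil r^{-2}\rceil$ and use Markov's inequality. For
$N^{-1/2}\leq r\leq1$ we obtain
\[
\vartheta_{A_{N,F}}(r)\leq\vartheta_{A_{n(r),F}}(r)
\leq2(1+\Delta)\,r^2\,\E[|K|\wedge n(r)].
\]
For $n\geq2$, the integral of $r^{-2}$ over $\{r:\,n(r)=n\}$ is
$\sqrt n-\sqrt{n-1}\geq1/(2\sqrt n)$. Lemma 2.3 therefore gives
\[
\E[\exp(-\tau_{A_{N,F}})]\leq
4e(1+\Delta)\left(\sum_{n=2}^N\frac{1}{\sqrt n\;\E[|K|\wedge n]}\right)^{-1},
\]
and this is trivially true if $A_{N,F}$ is empty. As $F$ increases to $E$, the
times $\tau_{A_{N,F}}$ decrease to a limit that is at most $\tau=\inf{\cal T}$.
Letting $N\to\infty$, we see that (\ref{volume}) implies $\E[e^{-\tau}]=0$.
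Finally, if ${\bf P}[|K|\geq n]=O(n^{-1/2}\log n)$, then
$\E[|K|\wedge n]=O(\sqrt n\log n)$, so (\ref{volume}) holds. $\Cox$

\medskip\noindent
{\bf Remark 2.6:}
Let $G$ consist of a single edge from $\rho$ to the root of a $b$-ary tree, and
fix $p$. As $b\to\infty$, we have $\theta_G(q)\to q$ uniformly on $[p,1]$. Also,
with probability tending to $1$, $\tau$ is the first time at which this edge is
open. Both sides of (\ref{laplace}) then tend to $2p/(1+p)$, so the constant in
(\ref{laplace}) is the best possible. We do not know the best constant in
(\ref{upper}).

\begin{thebibliography}{99}

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Martin capacity for Markov
chains, {\sl Ann. Probab.} {\bf 23} (1995), 1332--1346.

\bibitem{DM} V. Dewan and S. Muirhead, Upper bounds on the one-arm exponent for
dependent percolation models, {\sl Probab. Theory Related Fields} {\bf 185}
(2023), 41--88.

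\bibitem{EGG} J. W. Essam, D. S. Gaunt and A. J. Guttmann, Percolation theory at
the critical dimension, {\sl J. Phys. A} {\bf 11} (1978), 1983--1990.

\bibitem{GPS} C. Garban, G. Pete and O. Schramm, The Fourier spectrum of critical
percolation, {\sl Acta Math.} {\bf 205} (2010), 19--104.

\bibitem{HP} O. H\"aggstr\"om and R. Pemantle, On near-critical and dynamical
percolation in the tree case, {\sl Random Structures Algorithms} {\bf 15} (1999),
311--318; arXiv:math/0404091.

\bibitem{HPS} O. H\"aggstr\"om, Y. Peres and J. E. Steif, Dynamical percolation,
{\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 33} (1997), 497--528.

\bibitem{H1} T. Hutchcroft, On the derivation of mean-field percolation critical
exponents from the triangle condition, {\sl J. Stat. Phys.} {\bf 189} (2022).

\bibitem{H2} T. Hutchcroft, Critical cluster volumes in hierarchical percolation,
arXiv:2211.05686.

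\bibitem{H3} T. Hutchcroft, Critical long-range percolation III: The upper
critical dimension, arXiv:2508.18809.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, Hypercontractivity
for global functions and sharp thresholds, arXiv:1906.05568.

\bibitem{Kh} D. Khoshnevisan, Dynamical percolation on general trees,
{\sl Probab. Theory Related Fields} {\bf 140} (2008), 169--193.

\bibitem{Li} N. Lifshitz, Hypergraph removal lemmas via robust sharp threshold
theorems, arXiv:1804.00328.

\bibitem{Ly} R. Lyons, Random walks, capacity and percolation on trees,
{\sl Ann. Probab.} {\bf 20} (1992), 2043--2088.

\bibitem{N} C. M. Newman, Some critical exponent inequalities for percolation,
{\sl J. Stat. Phys.} {\bf 45} (1986), 359--368.

\bibitem{PS} Y. Peres and J. E. Steif, The number of infinite clusters in
dynamical percolation, {\sl Probab. Theory Related Fields} {\bf 111} (1998),
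141--165.

\bibitem{SS} O. Schramm and J. E. Steif, Quantitative noise sensitivity and
exceptional times for percolation, {\sl Ann. of Math.} {\bf 171} (2010), 619--672.

\bibitem{St} J. E. Steif, A survey of dynamical percolation,
{\sl Progress in Probability} {\bf 61} (2009), 145--174.

\end{thebibliography}

\end{document}
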